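\documentclass[aps,prb,preprint,amsmath,amssymb]{revtex4-2}
\newcommand{\lmfp}{\ell_{\rm mfp}}
\newcommand{\lloc}{\ell_{\rm loc}}
\newcommand{\EV}{E_{\rm VBM}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Mean free path and localization length at the quartic band edge of disordered sheets and wide nanoribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several hexagonal monolayers have a Mexican-hat-shaped valence band, whose top is a ring in momentum space.
Simulations of narrow ribbons with Anderson disorder found that the mean free path and the localization length collapse at this edge, and that widening a ribbon can shorten the mean free path further.
Here we treat the same tight-binding model analytically, with proofs, for the sheet and for wide ribbons of any edge shape at weak disorder $W$.
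We work in the window of size $W^{4/3}$ around the edge, where the golden rule fails.
The intensity is shown to follow a random flight whose mean free path is $W^{-2/3}$ times the positive root of a cubic.
This length stays finite at the band edge and does not depend on the width, and the diffusion constant at the edge does not depend on $W$.
The localization length is larger than the mean free path by a power of $W$.
For ribbons wider than $W^{-4/5}$ it exceeds $W^{-7/10+\delta}$, for any $\delta>0$, at most energies down to a shifted band edge.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Monolayers such as GaSe, InSe and the hexagonal phases of the group-V elements share a Mexican-hat-shaped (MHS) quartic valence band~\cite{wick,sevincli}.
The valence band maximum (VBM) is a ring, so the density of states (DOS) diverges as an inverse square root, as it does in one dimension.
This feature is attractive for thermoelectrics, but it also makes scattering strong at the energies of interest.

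Polat, \"Ozkan and Sevin\c{c}li~\cite{polat} studied this scattering by simulating chains and narrow ribbons.
They found that the mean free path $\lmfp$ and the localization length $\lloc$ of the ribbons approach zero at the VBM, and that wider ribbons can have the shorter $\lmfp$.
Their data leave open where this trend ends and how the two lengths depend on the disorder strength $W$.

Existing theory answers these questions only in part.
For the analogous ring of Rashba electrons, Galstyan and Raikh~\cite{gr} argued that crossed diagrams are small and obtained the broadened DOS.
Conductivities were later computed in self-consistent Born approximations~\cite{brosco,hm}.
These calculations have no error bounds and do not address $\lloc$.
Perturbation theory for Lyapunov exponents~\cite{sb} is not uniform in the width or near band edges.
Grabsch~\cite{grabsch} recently solved a multichannel wire at all energies, with a unitary-invariant random matrix in place of on-site disorder.
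A cubic of the type found below governs its many-channel limit.
For on-site disorder, Black, Drogin and Hern\'andez~\cite{bdh} proved diffusion on the square lattice at fixed energies away from band edges and van Hove singularities.
The later local law of Ref.~\cite{bulk} also concerns the bulk of the band.

Here we determine the transport at the singular edge itself, for the Hamiltonian and the box disorder of Ref.~\cite{polat}.
We obtain the weak-disorder limits of the DOS, the mean free path and the diffusion constant in closed form.
We then prove that $\lloc/\lmfp$ diverges as a power of $W$ in wide ribbons, at most energies.
The DOS is the one predicted in Ref.~\cite{gr}.
Our scheme for the sheet, a concentration estimate followed by self-consistent equations, is taken from Ref.~\cite{bdh}, which builds on Ref.~\cite{ekyy}.
The use of Fourier restriction at weak disorder goes back to Ref.~\cite{ssw}.
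We add an estimate adapted to the ring that holds in any geometry, and an argument that carries diffusion over a finite distance to the decay rate of an infinite ribbon.

Section~\ref{sec:methods} defines the model and derives the estimates that we need.
Section~\ref{sec:results} treats the sheet and then the ribbons, and Sec.~\ref{sec:conclusion} concludes.

\section{SYSTEMS AND METHODS}\label{sec:methods}

Let $A$ be the adjacency matrix of the honeycomb lattice, with bond length one.
Since $A^2-3$ connects second neighbors, the model of Refs.~\cite{sevincli,polat} is
\begin{equation}
H=-t_1A-t_2(A^2-3)+\sum_y\epsilon_y|y\rangle\langle y| .
\end{equation}
We take $t_1,t_2>0$ and $1/6<t_2/t_1<1/2$, which includes nitrogene.
The $\epsilon_y$ are independent and uniform in $[-W/2,W/2]$; their sum is not constrained.
Changing the sign of the wave function on one sublattice and completing the square gives the hole Hamiltonian
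\begin{equation}
h=\frac{\EV-H}{t_2}=B^2+U,\qquad B=A-\alpha,\qquad \alpha=\frac{t_1}{2t_2}\in(1,3),
\end{equation}
with $\EV=3t_2+t_1^2/4t_2$.
The $U_y$ are uniform in an interval of length $w=W/t_2$ and have variance $\sigma^2=w^2/12$.
A ribbon is obtained by deleting the sites outside a set $\Omega$, so that $h_\Omega=1_\Omega h1_\Omega$.
Vectors on $\Omega$ are extended by zero.

The bands of $A$ are $\pm a(k)$, where
\begin{equation}
a(k)^2=1+8\prod_{j=1}^3\cos(k\cdot d_j/2)
\end{equation}
and $d_1,d_2,d_3$ are shortest lattice vectors with zero sum.
The region $a>1$ is the hexagon $|k\cdot d_j|<\pi$, on which $\ln(a^2-1)$ has a negative definite Hessian.
The level curves with $1<a<3$ are therefore smooth and have nonzero curvature.
The VBM is the ring $a=\alpha$.
We write $u=\nabla a$, and $\langle\cdot\rangle_F$ for the average over the ring with weight $dl/|u|$.
The DOS per site of $A$, denoted $\rho_A$, is smooth near $\alpha$.
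With $\rho_*=\rho_A(\alpha)$, the small parameter $\lambda$ and the scaled hole energy $\mu$ are defined by
\begin{equation}
\lambda=(\pi\rho_*\sigma^2)^{1/3}\propto W^{2/3},\qquad E=\EV-t_2\lambda^2\mu .
\end{equation}

We study $G=(h_\Omega-z)^{-1}$ at
\begin{equation}
z=\lambda^2\mu+i\eta,\qquad \eta=\lambda^2\omega,\qquad \omega=\lambda^\gamma,\qquad 0<\gamma<\tfrac1{10},
\end{equation}
with $\gamma$ fixed and $\mu$ in a fixed bounded interval.
The broadening $\eta$ is thus much smaller than the scale $\lambda^2$ of the edge.
The matrix $G$ is symmetric.
For the site vector $e_y$ it obeys $\eta\|Ge_y\|^2=\im G_{yy}$, and hence $c\eta\le|G_{yy}|\le1/\eta$.
The localization length of a ribbon is defined at real energy in the usual way~\cite{mk},
\begin{equation}\label{eq:defloc}
\frac1{\lloc(\mu)}=\liminf_{L\to\infty}\,-\frac1L\,\E\ln\!\!\sum_{x\in\mathcal S_0,\,y\in\mathcal S_L}\!\!|G_{xy}(\lambda^2\mu+i0)|^2 ,
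\end{equation}
where $\E$ is the disorder average and $\mathcal S_L$ is the cross section of thickness three at position $L$.
This is the counterpart of the logarithmic conductance average of Ref.~\cite{polat}.
It remains meaningful above the VBM, where pristine leads carry no current.

Constants $c,C$ may depend on $\alpha$, $\gamma$ and the interval of $\mu$, but not on $\lambda$ or $\Omega$.
An event has \emph{overwhelming probability} if it fails with probability $O(\lambda^n)$ for every $n$.
We write $X\prec Y$ if, for every $\delta>0$, $|X|\le\lambda^{-\delta}Y$ with overwhelming probability.
The Combes--Thomas bound~\cite{aw}, $|G_{xy}|\le(2/\eta)e^{-c\eta|r_x-r_y|}$, lets us restrict sums to sites within $\lambda^{-3}$ of the source, with an error smaller than any power of $\lambda$.
Such errors are dropped, and bounds of type $\prec$ can be used at all remaining sites at once.
They also pass to averages, because the variables involved are bounded by powers of $1/\lambda$.
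The logarithms in Sec.~\ref{sec:ribbon} are treated separately.

\emph{Spreading of waves near the ring.}
Let $\|f\|_B^2=\|Bf\|^2+\lambda^2\|f\|^2$, where $\|\cdot\|$ is the $\ell^2$ norm. Then
\begin{equation}\label{eq:norms}
\|f\|\le\lambda^{-1}\|f\|_B,\qquad
\|f\|_\infty\le C\lambda^{-1/2}\|f\|_B,\qquad
\|f\|_4\le C\lambda^{-5/8}\|f\|_B .
\end{equation}
The first bound is immediate, and the second follows from $[(B^2+\lambda^2)^{-1}]_{yy}\le C/\lambda$.
For the third, fix a small $q_0$.
The part of $f$ with $|B|>q_0$ has every $\ell^p$ norm, $p\ge2$, bounded by $C\|f\|_B$.
The rest is an integral over $|q|\le q_0$ of Bloch waves on the curves $\Gamma_q=\{a=\alpha+q\}$, with amplitudes $F_q$.
For a curve of nonzero curvature, the Tomas--Stein theorem~\cite{stein} states that
$\|\int_\Gamma e^{ik\cdot r}F\,dl\|_{L^6(\mathbb R^2)}\le C\|F\|_{L^2(\Gamma)}$.
These functions are band limited, so the same bound holds for their $\ell^6$ norm on each sublattice.
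The Minkowski and Cauchy--Schwarz inequalities then bound the $\ell^6$ norm of this part by
\[
C\int\|F_q\|_{L^2(\Gamma_q)}\,dq\le C\Big(\int\frac{dq}{q^2+\lambda^2}\Big)^{1/2}\|f\|_B\le C\lambda^{-1/2}\|f\|_B .
\]
Finally, $\|f\|_4\le\|f\|^{1/4}\|f\|_6^{3/4}$.

\emph{Energy estimate.}
For any $\Omega$, and simultaneously for all $f$ supported in a given disk of radius $\lambda^{-4}$,
\begin{equation}\label{eq:energy}
\|Gf\|_B^2\prec\omega^{-1}|\langle Gf,f\rangle| .
\end{equation}
To prove this, let $\lambda_1=\lambda^{1-\delta}$ and $k_y=(B^2+\lambda_1^2)^{-1/2}e_y$.
Consider $\sum_yU_y|k_y\rangle\langle k_y|$, summed over the concentric disk of twice the radius.
It acts in a space of dimension $d\le C\lambda^{-8}$.
The matrix Hoeffding inequality~\cite{tropp} states that independent centered Hermitian matrices with $X_y^2\le A_y^2$ satisfy
$\Prob(\|\sum X_y\|\ge t)\le2d\,e^{-t^2/8v}$, where $v=\|\sum A_y^2\|$.
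Here $\|k_y\|^2\le C/\lambda_1$ and $\sum_y|k_y\rangle\langle k_y|\le\lambda_1^{-2}$, so $v\le Cw^2\lambda_1^{-3}\le C\lambda^{3\delta}$.
The sum therefore has norm at most $1/2$ with overwhelming probability.
Since $\psi=Gf$ is negligible outside the larger disk,
\[
|\langle\psi,U\psi\rangle|\le\tfrac12\|B\psi\|^2+\lambda_1^2\|\psi\|^2 .
\]
The imaginary and real parts of $\langle\psi,(h-z)\psi\rangle=\langle\psi,f\rangle$ now give
$\eta\|\psi\|^2\le|\langle\psi,f\rangle|$ and
$\frac12\|B\psi\|^2\le C\lambda_1^2\|\psi\|^2+|\langle\psi,f\rangle|$.
This proves Eq.~\eqref{eq:energy}.
Together with Eq.~\eqref{eq:norms} it yields
\begin{equation}\label{eq:apriori}
\|Ge_y\|_B^2\prec\frac{|G_{yy}|}{\omega},\qquad
|G_{yy}|\prec\frac1{\lambda\omega},\qquad
\|Gf\|_4\prec\frac{\lambda^{-13/8}}{\omega}\|f\| .
\end{equation}

\emph{Concentration.}
A smooth function $F$ of independent standard Gaussians obeys $\E|F-\E F|^p\le C_p\E|\nabla F|^p$~\cite{pisier}.
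Each $U_y$ is a function of a Gaussian with Lipschitz constant below $w$.
Hence, for a deterministic $Y$ and with the gradient taken in the $U_y$,
\begin{equation}\label{eq:conc}
w|\nabla F|\prec Y\quad\Longrightarrow\quad F-\E F\prec Y .
\end{equation}
Gradients are computed from $\partial G_{xv}/\partial U_y=-G_{xy}G_{yv}$.

\emph{Averaging over one site.}
Let $\psi=Ge_0$. For a deterministic vector $f$, put $X=\psi_y\langle\psi,f\rangle$ and $Y=|\psi_y|^2\langle Ge_y,f\rangle$.
Shifting $U_y$ by $t$ turns $\psi_y$ and $X$ into
\[
\frac{\psi_y}{1+tG_{yy}}\qquad\text{and}\qquad\frac{X}{1+tG_{yy}}-\frac{tY}{|1+tG_{yy}|^2}.
\]
Taylor's formula gives $\E[U_yF]=\sigma^2\E F'+O(w^3\,\E\sup|F''|)$, so that
\begin{equation}\label{eq:ibp}
\E[U_y\psi_y]\simeq-\sigma^2\E[G_{yy}\psi_y],\qquad
\E[U_yX]\simeq-\sigma^2\E[G_{yy}X+Y].
\end{equation}
The errors are bounded by the right-hand sides with each term replaced by its modulus times $Cw|G_{yy}|$.
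By Eq.~\eqref{eq:apriori}, this factor is $\prec\lambda^{1/2}/\omega$.

\section{RESULTS}\label{sec:results}

\subsection{Sheet with Quartic Dispersion}\label{sec:sheet}

We begin with the infinite sheet. Let $\ell=\ell(\mu)$ be the unique positive root of
\begin{equation}\label{eq:cubic}
\ell^3-\mu\ell^2-1=0 .
\end{equation}
For $\mu>\mu_c=-3/2^{2/3}$, which is equivalent to $\ell^3>1/4$, define
\begin{equation}
\nu=\sqrt{\frac1\ell-\frac1{4\ell^4}},\qquad \kappa_0=\nu\ell+\frac{i}{2\ell},\qquad M_0=(B^2-\lambda^2\kappa_0^2)^{-1}.
\end{equation}

\textbf{Result 1.} \emph{As $W\to0$, uniformly for $\mu$ in compact subsets of $(\mu_c,\infty)$,}
\begin{equation}\label{eq:res1}
G_{yy}=\frac{\pi\rho_*}{\lambda}\Big[\frac1{2\ell^2}+i\nu+o(1)\Big],\qquad
\|\E Ge_0-M_0e_0\|=o(\|M_0e_0\|).
\end{equation}
\emph{The first relation holds with overwhelming probability. For $\mu\le\mu_c$, $\lambda\im G_{yy}=o(1)$ in the same sense.}

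The broadened DOS per site is thus $\rho_*\nu/t_2\lambda$.
The singularity becomes a peak at the pristine VBM, where $\ell=1$ and $\nu=\sqrt3/2$.
At this order the band ends at $\EV+3t_2\lambda^2/2^{2/3}$.

To derive Result 1, we first apply Eq.~\eqref{eq:conc} to $\ln G_{yy}$.
By Eqs.~\eqref{eq:norms} and \eqref{eq:apriori},
\[
w|\nabla\ln G_{yy}|=w\|Ge_y\|_4^2/|G_{yy}|\prec\lambda^{3/2-5/4}/\omega .
\]
All sites are equivalent, so $g=\E G_{yy}$ does not depend on $y$, and
\begin{equation}\label{eq:diag}
G_{yy}-g\prec|g|\,\lambda^{1/4}/\omega .
\end{equation}
The gain $\lambda^{1/4}$ comes from the curvature of the ring and has no analog in a chain.

Set $\theta=\sigma^2g$, $\zeta=z+\theta$ and $M=(B^2-\zeta)^{-1}$. Then $\psi=Ge_0$ satisfies
\begin{equation}\label{eq:dyson}
\psi=Me_0-M(U+\theta)\psi .
\end{equation}
Averaging with Eqs.~\eqref{eq:ibp} and \eqref{eq:diag} gives
\begin{equation}\label{eq:mean}
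\E\psi=Me_0+Mb,\qquad\|b\|\prec|\theta|\,\frac{\lambda^{1/4}}{\omega}\,N^{1/2},\qquad N\equiv\E\|\psi\|^2=\frac{\im g}{\eta}.
\end{equation}
Write $\zeta=\lambda^2\kappa^2$ with $\kappa$ in the first quadrant, and put $\hat g=\theta/\lambda^2$ and $\hat m=\sigma^2M_{00}/\lambda^2$.
Equation~\eqref{eq:apriori} shows that $\zeta\to0$. The smoothness of $\rho_A$ then gives
\[
M_{00}=\int\frac{\rho_A(\alpha+q)\,dq}{q^2-\zeta}=\frac{i\pi\rho_*}{\lambda\kappa}+O(1),
\]
that is, $\hat m=i/\kappa+O(\lambda)$.
We take the component $0$ of Eq.~\eqref{eq:mean} and use $\|Me_0\|^2=\im M_{00}/\im\zeta\le|M_{00}|/(\sigma^2\im g)$.
This leads to
\begin{equation}\label{eq:sce}
\kappa^2=\mu+i\omega+\hat g,\qquad
\hat g-\hat m\prec\Delta\,|\hat g|\,|\hat m|^{1/2},\qquad
\Delta\equiv\lambda^{1/4}\omega^{-3/2}.
\end{equation}
Because $\gamma<1/10$, the ratio $\Delta/\omega$ is a positive power of $\lambda$.

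If $|\kappa|$ were large, $\hat g$ would be large and $\hat m$ small.
If $|\kappa|$ were small, $\hat g$ would be bounded and $\hat m$ large.
Both cases contradict Eq.~\eqref{eq:sce}.
Hence $c\le|\kappa|\le C$ and $\kappa^3-\mu\kappa-i=O(\omega)$.
By Eq.~\eqref{eq:cubic}, the roots of this polynomial are $\pm\nu\ell+i/2\ell$ and $-i/\ell$.
For $\mu\le\mu_c$ the number $\nu$ is imaginary or zero, so all roots are imaginary and $\im\hat g\to0$.
For $\mu>\mu_c$ the roots are simple, and only $\kappa_0$ lies in the closed first quadrant.
Then $\kappa=\kappa_0+O(\omega)$ and $\hat g=i/\kappa_0+O(\omega)$.
Since $|\kappa_0|^2=\ell$, this and Eq.~\eqref{eq:diag} give the first relation in Eq.~\eqref{eq:res1}.

From now on $\mu>\mu_c$. We have $\|M\|\le C\lambda^{-2}$, and Eq.~\eqref{eq:mean} gives
\begin{equation}\label{eq:sizes}
\|Me_0\|^2\asymp\lambda^{-3},\qquad N\asymp\frac{\lambda^{-3}}{\omega},\qquad\|\E\psi-Me_0\|\prec\Delta\lambda^{-3/2}.
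\end{equation}
Replacing $M$ by $M_0$ costs a relative error $O(\omega)$, which completes the derivation.

\subsection{Scaling of the Intensity}\label{sec:intensity}

The transport regime is read from the Fourier transform of the intensity in a single sample,
\begin{equation}
F(p)=\frac{\sum_ye^{ip\cdot r_y}|G_{y0}|^2}{\sum_y|G_{y0}|^2},\qquad r_0=0 .
\end{equation}

\textbf{Result 2.} \emph{For $\mu$ in a compact subset of $(\mu_c,\infty)$ and $|p|\le C\lambda$, with overwhelming probability,}
\begin{equation}\label{eq:res2}
F(p)=\frac{\omega\,\Phi(p)\,[1+o(1)]}{\omega+\nu[1-\Phi(p)]},\qquad
\Phi(p)=\Big\langle\frac1{1+(\ell\,p\cdot u/\lambda)^2}\Big\rangle_F .
\end{equation}

The function $\Phi$ is the characteristic function of one straight flight along $\pm u$, with an exponentially distributed length of mean $|u|\ell/\lambda$.
Expanding in powers of $\Phi$ shows that Eq.~\eqref{eq:res2} describes independent flights, each followed by another with probability $\nu/(\nu+\omega)$.
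The mean free path, defined as the mean length of a flight, is therefore
\begin{equation}\label{eq:mfp}
\lmfp=\langle|u|\rangle_F\,\ell(\mu)\Big(\frac{12\,t_2^2}{\pi\rho_*W^2}\Big)^{1/3}.
\end{equation}
For large $\mu$ one has $\ell\simeq\mu$.
This is the golden-rule result, which extrapolates to zero at the VBM.
The exact root equals $1$ there and stays above $2^{-2/3}$ throughout the shifted band.

On longer scales the flights add up to diffusion.
By hexagonal symmetry $\langle(p\cdot u)^2\rangle_F=p^2\langle u^2\rangle_F/2$.
For $|p|\le C/L_\eta$, Eq.~\eqref{eq:res2} becomes
\begin{equation}\label{eq:diff}
F(p)=\frac{1}{1+p^2L_\eta^2}+o(1),\qquad
L_\eta^2=\frac{\nu\ell^2\langle u^2\rangle_F}{2\eta}\asymp\lambda^{-2-\gamma}.
\end{equation}
This is the diffusion propagator averaged over a time $\hbar/2t_2\eta$, with
\begin{equation}\label{eq:D}
D=\frac{t_2}{\hbar}\,\langle u^2\rangle_F\,\nu\ell^2 .
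\end{equation}
At the VBM, $D=\sqrt3\,t_2\langle u^2\rangle_F/2\hbar$, which does not contain $W$.
The conductivity that the Einstein relation assigns to this diffusion is
\begin{equation}
\sigma_\square=\frac{e^2}{\pi\hbar}\,\frac{2\pi\rho_*\langle u^2\rangle_F}{A_s\lambda}\,\frac{3\ell+\mu}{4},
\end{equation}
where spin is included and $A_s=3\sqrt3/4$ is the area per site.
At the VBM it grows as $W^{-2/3}$.

To derive Result 2, let $S[\phi]=\sum_y\phi(y)|\psi_y|^2$ for a deterministic function with $|\phi|\le1$.
Equations~\eqref{eq:norms}, \eqref{eq:apriori} and \eqref{eq:res1} give $\|Ge_y\|_4\prec\lambda^{-9/8}\omega^{-1/2}$, and hence
\begin{equation}\label{eq:grad}
w\|Ge_y\|_4\|Gf\|_4\prec\Delta\lambda^{-3/2}\|f\| .
\end{equation}
By the Cauchy--Schwarz inequality, this bounds $w|\nabla\langle Ge_y,f\rangle|$ for deterministic $f$.
With $f=\phi\bar\psi$ and $f=\bar\phi\bar\psi$ it also bounds $w|\nabla S[\phi]|$.
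We put $f_y=\phi Me_y$ and use $\|\psi\|^2=\im G_{00}/\eta\prec N$.
Equations~\eqref{eq:conc} and \eqref{eq:sizes} then give
\begin{equation}\label{eq:selfav}
\langle Ge_y,f_y\rangle-\langle Me_y,f_y\rangle\prec\Delta\lambda^{-3},\qquad
S[\phi]-\E S[\phi]\prec\Delta\,\omega^{1/2}N .
\end{equation}

Next we insert Eq.~\eqref{eq:dyson} in the second factor of $S[\phi]=\langle\psi,\phi\psi\rangle$.
Let $X_y,Y_y$ be the variables of Eq.~\eqref{eq:ibp} with $f=f_y$. Then
\[
\E S[\phi]\simeq\E\langle\psi,f_0\rangle+\sigma^2\sum_y\E\big[(G_{yy}-g)X_y+Y_y\big].
\]
We have $\sum_y|X_y|\le\|M\|\|\psi\|^2\le C\lambda^{-2}\|\psi\|^2$ and $\sigma^2\sum_y|Y_y|\prec\|\psi\|^2$.
The terms containing $X_y$ and the errors of Eq.~\eqref{eq:ibp} are therefore $\prec N\lambda^{1/4}/\omega$.
The remaining terms are evaluated with Eq.~\eqref{eq:selfav}.
Define $(P\phi)(y)=\sigma^2\sum_x|M_{xy}|^2\phi(x)$ and $\nu_1=\im\hat g=\nu+O(\omega)$.
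Since $\sigma^2N=\nu_1/\omega$, we obtain
\begin{equation}\label{eq:T}
\frac{\E S[\phi-P\phi]}{N}-\frac{\omega}{\nu_1}(P\phi)(0)\prec\Delta .
\end{equation}

The operator $P$ multiplies the plane wave $\phi_p(y)=e^{ip\cdot r_y}$ by
\[
\hat P_y(p)=\sigma^2\int_{\rm BZ}\frac{d^2k}{|{\rm BZ}|}\,[M(k+p)^\dagger M(k)]_{yy},
\]
where $M(k)$ is the $2\times2$ Bloch matrix and $y$ selects the sublattice.
Away from the ring, $M(k)$ is bounded.
Near it, $M(k)=\Pi(k)/(q^2-\zeta)+O(1)$, where $q=a(k)-\alpha$ and $\Pi$ is a smooth projector with diagonal entries $1/2$.
Moreover, $|q^2-\zeta|\ge c(q^2+\lambda^2)$.
For $|p|\le C\lambda$ we replace $\Pi(k+p)$ by $\Pi(k)$ and $a(k+p)$ by $a(k)+p\cdot u$, and we evaluate $u$ and the Jacobian on the ring.
These steps change the integrand by $O[(\lambda+|q|)/(q^2+\lambda^2)^2]$, and so change $\hat P_y$ by $O(\lambda)$.
Thus $\hat P_y(p)=\langle I(p\cdot u/\lambda)\rangle_F+O(\lambda)$ on both sublattices, with
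\begin{equation}\label{eq:I}
I(s)=\frac1\pi\int\frac{dq}{[(q+s)^2-\bar\kappa^2](q^2-\kappa^2)}=\frac{I(0)}{1+\ell_1^2s^2},\qquad
I(0)=\frac{\im(i/\kappa)}{\im\kappa^2}.
\end{equation}
Here $\ell_1=1/(2\im\kappa)=\ell+O(\omega)$.
The integral follows from Parseval's identity, since $(q^2-\kappa^2)^{-1}$ is the Fourier transform of $ie^{i\kappa|x|}/2\kappa$.

By Eq.~\eqref{eq:sce}, $I(0)-\nu_1/(\nu_1+\omega)\prec\Delta$.
Let $\Phi_1$ denote $\Phi$ with $\ell_1$ in place of $\ell$.
Equation~\eqref{eq:T} then reads
\[
\big[\omega+\nu_1(1-\Phi_1)\big]\frac{\E S[\phi_p]}{N}-\omega\Phi_1\prec\Delta .
\]
We have $\Phi_1\ge c$, $\Delta\ll\omega$ and $1-\Phi_1=(1-\Phi)[1+O(\omega)]$, so $\E S[\phi_p]/N$ equals the right-hand side of Eq.~\eqref{eq:res2}.
That expression is at least $c\omega$, so the fluctuations in Eq.~\eqref{eq:selfav} are negligible.
This proves Result 2.

\subsection{Nanoribbons with Quartic Dispersion}\label{sec:ribbon}

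Let $\Omega$ be a ribbon of finite width that contains every site within distance $2R$ of its axis, where
\begin{equation}
R=\lambda^{-1-2\gamma}.
\end{equation}
Its edges may be zigzag, armchair or irregular.
Since $\gamma$ can be taken small, this covers every ribbon that is wider than $\lmfp$ by a power of $W$.

\textbf{Result 3.} \emph{Let $\mu$ lie in a compact subset of $(\mu_c,\infty)$. For sources within distance $R$ of the axis, Eqs.~\eqref{eq:res1} and \eqref{eq:diff} hold in the ribbon. Furthermore, for small $W$ and with $C$ independent of the width,}
\begin{equation}\label{eq:res3}
\frac1{2\omega}\int_{\mu-\omega}^{\mu+\omega}\frac{d\mu'}{\lloc(\mu')}\le C\lambda^{1+\gamma/2}\ln\frac1\lambda .
\end{equation}

The averaged amplitude, which fixes the flight length, and the diffusion constant thus lose their dependence on the width.
By Markov's inequality, $\lloc\ge\lambda^{-1-\gamma/2}/\ln^2(1/\lambda)$ outside a fraction $O[1/\ln(1/\lambda)]$ of each window.
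Taking $\gamma$ close to $1/10$ gives, for ribbons wider than $(t_2/W)^{4/5}$ and any $\delta>0$,
\begin{equation}\label{eq:ratio}
\lloc\ge(t_2/W)^{7/10-\delta},\qquad \lloc/\lmfp\ge(t_2/W)^{1/30-\delta}
\end{equation}
at all but a vanishing fraction of the energies.
The range includes the pristine VBM and extends into the pristine gap.

\emph{Comparison with the sheet.}
Let $\psi$ be the wave in the sheet and $G^\Omega$ the Green's function of the ribbon, with the same disorder on common sites.
Choose a cutoff $0\le\chi\le1$ with slope at most $C/R$, equal to one within $R/2$ of the source and to zero beyond $R$. Then
\[
G^\Omega e_0-\chi\psi=-G^\Omega f,\qquad f=B[B,\chi]\psi+[B,\chi]B\psi .
\]
Since $\|[B,\chi]\|\le C/R$ and $1/R\lambda=\omega^2$, every vector $v$ satisfies $|\langle v,f\rangle|\le C\omega^2\|v\|_B\|\psi\|_B$.
We use this in Eq.~\eqref{eq:energy} with $v=G^\Omega f$, and again with $v$ the complex conjugate of $G^\Omega e_0$.
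With Eqs.~\eqref{eq:norms} and \eqref{eq:apriori} we find
\begin{equation}\label{eq:compare}
\|G^\Omega e_0-\chi\psi\|\prec\omega N^{1/2},\qquad
G^\Omega_{00}-G_{00}\prec\omega\,|G^\Omega_{00}G_{00}|^{1/2}.
\end{equation}

By Eq.~\eqref{eq:diff} and L\'evy's continuity theorem, the distribution $\E|\psi_y|^2/N$ in the variable $r_y/L_\eta$ converges to the density $K_0(r)/2\pi$, where $K_0$ is the modified Bessel function.
By Eq.~\eqref{eq:I}, the weight $|M_{y0}|^2$ is similarly confined to the scale $1/\lambda$.
Both scales are much smaller than $R$.
Hence $\|(1-\chi)Me_0\|=o(\lambda^{-3/2})$ and, by Eq.~\eqref{eq:selfav}, $\|(1-\chi)\psi\|^2=o(N)$ with overwhelming probability.
Together with Eq.~\eqref{eq:compare} and $\omega N^{1/2}=o(\lambda^{-3/2})$, this proves the first part of Result 3.
From here on $G$ refers to the ribbon.

Place disks $\mathcal C_0,\mathcal C_1,\dots$ of radius $L_\eta$ on the axis, with centers $3L_\eta$ apart and with site $0$ in $\mathcal C_0$.
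The density $K_0$ is positive, so a source in $\mathcal C_j$ sends an average weight of at least $cN$ into $\mathcal C_{j+1}$ in the sheet.
Equations~\eqref{eq:selfav} and \eqref{eq:compare} transfer this to a single sample of the ribbon.
A disk has $O(L_\eta^2)$ sites, and $N/L_\eta^2\asymp1/\lambda$.
Therefore, for each $j$, with overwhelming probability,
\begin{equation}\label{eq:hop}
\max_{v\in\mathcal C_{j+1}}|G_{yv}|\ge1\quad\text{for every }y\in\mathcal C_j .
\end{equation}

\emph{Joining two paths.}
A wave that reaches site $y$ is scattered again there, and exact cancellation of the scattered wave is unlikely.
More precisely, for any three sites and any $\tau>0$,
\begin{equation}\label{eq:join}
\Prob\big(|G_{xv}|<\tau|G_{xy}G_{yv}|\big)\le\frac{C\tau}{w\eta^2}.
\end{equation}
To see this, fix all potentials except $U_y$ and use the standard rank-one formulas~\cite{aw},
\[
G_{yy}=\frac1{U_y-s},\qquad G_{xv}=G^{(y)}_{xv}+\frac{G_{xy}G_{yv}}{G_{yy}},
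\]
where $G^{(y)}$ is the Green's function with site $y$ removed.
None of $s$, $G^{(y)}$, $G_{xy}/G_{yy}$ and $G_{yv}/G_{yy}$ depends on $U_y$.
Unless the event in Eq.~\eqref{eq:join} is empty, it follows that
\[
\frac{G_{xv}}{G_{xy}G_{yv}}=(U_y-s)\,[1+\beta(U_y-s)]
\]
with $\beta$ independent of $U_y$.
Recall that $\eta\le|U_y-s|\le C/\eta$.
We may assume $\tau\le\eta/2$, since the bound is trivial otherwise.
The event then requires $|1+\beta(U_y-s)|<\tau/\eta\le1/2$.
This forces $|\beta|\ge c\eta$ and confines $U_y$ to an interval of length $C\tau/\eta^2$, which proves Eq.~\eqref{eq:join}.
In terms of $\Lambda(x,y)=-\ln|G_{xy}|$,
\begin{equation}\label{eq:tri}
\Lambda(x,v)\le\Lambda(x,y)+\Lambda(y,v)+Z_{xyv},\qquad\Prob\big(Z_{xyv}>C\ln(1/\lambda)+t\big)\le e^{-t},
\end{equation}
with $Z_{xyv}\ge0$.

We also need a crude bound for the rare samples that violate Eq.~\eqref{eq:hop}.
For sites within distance $R$ of the axis, the positive part of $\Lambda$ obeys
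\begin{equation}\label{eq:crude}
\big(\E\,\Lambda_+(x,y)^2\big)^{1/2}\le C\,(1+|r_x-r_y|)\ln(1/\lambda).
\end{equation}
By Eq.~\eqref{eq:tri} along a lattice path, it suffices to treat nearest neighbors.
Let $\mathcal N$ consist of $x$, $y$ and the sites coupled to them.
The block of $G$ on $\mathcal N$ is the inverse of a matrix $Q$ of bounded size with $\|Q\|\le C/\eta$.
This matrix is $h-z$ minus a self-energy, which is independent of the potentials in $\mathcal N$ and vanishes in rows $x$ and $y$.
By Cramer's rule, $G_{xy}$ is a cofactor divided by $\det Q$.
The cofactor is affine in each $U_v$ with $v\in\mathcal N\setminus\{x,y\}$, and the coefficient of their product is $\pm Q_{xy}=\mp2\alpha$.
Factoring out one variable at a time writes its modulus as $2\alpha\prod_v|U_v-s_v|$, where $s_v$ does not depend on $U_v$.
Each factor is smaller than $\tau$ with probability at most $2\tau/w$, and Eq.~\eqref{eq:crude} follows.

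Now let $\Lambda_j=\min_{y\in\mathcal C_j}\Lambda(0,y)$.
Equation~\eqref{eq:tri} gives
\[
\Lambda_{j+1}\le\Lambda_j+\max_{y\in\mathcal C_j}\min_{v\in\mathcal C_{j+1}}\Lambda(y,v)+\max_{y\in\mathcal C_j,\,v\in\mathcal C_{j+1}}Z_{0yv}.
\]
The middle term is nonpositive when Eq.~\eqref{eq:hop} holds.
The other samples contribute $o(1)$ to its average, by Eq.~\eqref{eq:crude} and the Cauchy--Schwarz inequality.
The last term is a maximum of $O(L_\eta^4)$ variables with exponential tails, so its average is at most $C\ln(1/\lambda)$.
Thus $\E\Lambda_j\le C(j+1)\ln(1/\lambda)$.
One more use of Eqs.~\eqref{eq:tri} and \eqref{eq:crude} takes us from the nearest disk to a fixed site $y\in\mathcal S_L$ next to the axis:
\begin{equation}\label{eq:complex}
-\E\ln|G_{0y}(z)|^2\le C\,\frac{L}{L_\eta}\ln\frac1\lambda+C_\lambda ,
\end{equation}
where $C_\lambda$ does not depend on $L$.

\emph{Removing the broadening.}
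The last step uses subharmonicity, as is common for Lyapunov exponents~\cite{cs}.
The function $G_{0y}(z)$ is the Cauchy transform of a measure of total variation at most one.
Such a function has two properties~\cite{cmr}.
Its boundary values exceed $t$ in modulus on a set of measure at most $C/t$, and
\[
\ln|G_{0y}(z)|\le\int\mathcal P(\mu')\ln|G_{0y}(\lambda^2\mu'+i0)|\,d\mu',\qquad
\mathcal P(\mu')=\frac{\omega/\pi}{(\mu'-\mu)^2+\omega^2}.
\]
By the first property, the positive part of the logarithm contributes at most $C/\eta$ to the integral.
Let $J_L(\mu')\ge0$ be the disorder average of the negative part of $\ln|G_{0y}(\lambda^2\mu'+i0)|^2$.
Equation~\eqref{eq:complex} then gives
\[
\int\mathcal P(\mu')J_L(\mu')\,d\mu'\le C\,\frac{L}{L_\eta}\ln\frac1\lambda+C'_\lambda .
\]
Choosing site $0$ in $\mathcal S_0$ and keeping one term of the sum in Eq.~\eqref{eq:defloc} shows that $1/\lloc\le\liminf J_L/L$.
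We apply Fatou's lemma to $J_L/L$ and use $\mathcal P\ge1/2\pi\omega$ on $[\mu-\omega,\mu+\omega]$.
This gives Eq.~\eqref{eq:res3}, with the nonnegative function $\liminf J_L/L$ in place of $1/\lloc$, and so proves Result 3 and Eq.~\eqref{eq:ratio}.

\section{CONCLUSION}\label{sec:conclusion}

We have solved the weak-disorder limit of the Mexican-hat band edge for the honeycomb sheet and its wide ribbons.
The collapse of the transport lengths reported for narrow ribbons does not persist in this limit.
The mean free path saturates at the value in Eq.~\eqref{eq:mfp}, which scales as $W^{-2/3}$ and depends on neither the width nor the edge shape.
Holes at the VBM diffuse with a constant that is independent of $W$, and at most energies the localization length exceeds the mean free path by a power of $W$.

For the nitrogene parameters of Ref.~\cite{polat} ($t_1=6.1$~eV, $t_2=1.27$~eV, $W=0.25$~eV), the formulas give $\lambda\approx0.12$, an edge scale $t_2\lambda^2\approx17$~meV, and $\lmfp$ of about six lattice constants at the VBM.
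These values are only indicative, because our error bounds decay slowly with $W$.

The results do not cover chains, or ribbons whose width is comparable to $\lmfp$.
Diffusion is established for times up to order $W^{-7/5+\delta}$, so $\sigma_\square$ is not the conductivity of an infinite sample at zero frequency.
The bound on $\lloc$ is one-sided and averaged over narrow energy windows.
We do not expect its exponent to be optimal, since the Thouless relation suggests that $\lloc$ is of the order of the width times $W^{-2/3}$.

\end{document}
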